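\documentclass[11pt,reqno]{amsproc}
\title[]{Prescribed magnetic reconnection in 2D inertial magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\tsig}{\tilde\sigma}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\begin{document}
\begin{abstract}
We study the right-handed and left-handed equations of inertial magnetohydrodynamics in the plane, without resistivity and without forces. We fix any nonzero initial magnetic field with smooth, compactly supported canonical momentum. We prove that the choice of the initial vorticity alone brings this field arbitrarily close, in any Sobolev norm, to any finite list of fields at any prescribed times. The magnetic lines then have prescribed topology outside a region of arbitrarily small flux. We also prove that the magnetic fields issuing from the given one are dense among all divergence-free fields which are square integrable in space and time. No symmetry and no smallness of scale are assumed.
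\end{abstract}
\maketitle

\section{Introduction}
In a perfectly conducting fluid the magnetic lines move with the fluid, so a smooth magnetic field keeps the topology it had initially. Electron inertia removes this constraint without introducing dissipation. It puts in its place two infinite families of conserved quantities, and one may ask how much these restrict the magnetic field. In this paper we show that, in the plane and up to arbitrarily small errors, they do not restrict which fields can be reached.

We work with the model of \cite{cafaro}, in the form studied by Constantin and Hu \cite{ch}. The unit of length is the electron skin depth. With $\na^\perp=(-\pa_2,\pa_1)$ and $\{f,g\}=\na^\perp f\cdot\na g$, the canonical momentum $F$ and the vorticity $\omega$ obey
\begin{equation}\label{sys}
\begin{cases}
\pa_tF+\{\psi,F\}+\{\phi,\omega\}=0,\\
\pa_t\omega+\{\psi,\omega\}+\{\phi,F\}=0,
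\end{cases}
\qquad \psi=\Delta^{-1}\omega,\quad \phi=\kappa(\mathbb I-\Delta)^{-1}F
\end{equation}
in $\R^2$. The system is right-handed if $\kappa=1$ and left-handed if $\kappa=-1$. All our results hold for both signs. The magnetic field is $B=\na^\perp\phi$, and the magnetic lines lie on the level sets of $\phi$. The scalars $\sigma_\pm=F\pm\omega$ are transported,
\begin{equation}\label{active}
\pa_t\sigma_\pm+\{\psi\pm\phi,\sigma_\pm\}=0 .
\end{equation}

Global well-posedness was established in \cite{ch}. It was also proved there that the supports of $\sigma_+$ and $\sigma_-$ can merge in finite time, which changes the topology of the level sets of $F$. The data are specially prepared (a symmetric configuration of four vortices, or a disk and an ellipse), and are taken small compared to the skin depth. The topological conclusions concern $F$ rather than $\phi$. The sequel \cite{bcgh} treats the zero resistivity limit in Yudovich class and the regularity of patches, and finds further mergers numerically. Instability in a related inertial model is studied in \cite{choi}. In the presence of dissipation, reconnection was proved in \cite{ccl} for resistive MHD and in \cite{elp} for the Navier--Stokes equations. In \cite{elp}, prescribed vortex structures appear at prescribed times, starting from data built for that purpose.

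Here the initial magnetic field is given and arbitrary. Let $F_0\in C_c^\infty(\R^2)$ be any nonzero function. Our main result, Theorem \ref{thm:main}, says that for any times $0<t_1<\dots<t_N$, any $k$, any $F_1,\dots,F_N\in H^k(\R^2)$ and any $\eps>0$, there is $\omega_0\in C_c^\infty(\R^2)$ such that the solution of \eqref{sys} with data $(F_0,\omega_0)$ satisfies
\[
\|F(t_j)-F_j\|_{H^k}<\eps,\qquad j=1,\dots,N .
\]
Thus $B(t_j)$ can be brought close in $H^{k+1}$ to any divergence-free field, of any amplitude and any length scale. It follows that the magnetic lines themselves run through any prescribed sequence of generic patterns (Corollary \ref{cor:lines}). Our second result, Theorem \ref{thm:history}, concerns whole intervals of time. For every divergence-free $B_*\in L^2((0,T)\times\R^2)$, the vorticity $\omega_0$ can be chosen so that
\[
\|B-B_*\|_{L^2((0,T)\times\R^2)}<\eps .
\]

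The hypothesis $F_0\neq0$ is necessary, because $F_0=0$ gives $F\equiv0$. One cannot take $\eps=0$ in general, because $\int F\,dx$ is conserved. We do not know whether targets with the right integral can be reached exactly, nor whether the second result holds uniformly in time. The vorticities we construct are very large and have very large supports, and we give no bounds for them.

The proof has two parts. In the first we show that distant vorticity can stir the plasma in any way we wish. An Euler flow of very large scale acts near a stagnation point by linear maps, and successive scatterings of four vortices make these maps follow any step function of time. When the linear map is a very strong stretching, the Biot--Savart law becomes one-dimensional in Lagrangian coordinates. A distant vortex aligned with the contracted direction then exerts a shear of our choice, while the other distant vortices have almost no effect. Alternating such shears produces any incompressible motion. In the second part we use the stirring to convert vorticity into canonical momentum and back, through the term $\{\phi,\omega\}$. Under strong stretching this conversion becomes one-dimensional as well, and can be computed explicitly.

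Several of the ideas come from control theory. Dominating the dynamics by a strong irrotational flow goes back to Coron \cite{coron}, and was used to control Lagrangian motion in \cite{gh}. Fast switching is used as in \cite{as}. Point vortices act as controls in \cite{dg}, and boundary control of ideal MHD is studied in \cite{knv}. In those works a control acts throughout the evolution, whereas here only the initial vorticity is at our disposal. The approximation of volume-preserving maps by compositions of shears is familiar from \cite{andersen}. The use of an odd-odd flow to deform a structure of much smaller scale appears in \cite{bl}.

Section \ref{sec:stab} contains the stability estimates. Euler flows with prescribed deformation at a point are constructed in Section \ref{sec:vort}, and are used in Section \ref{sec:stir} to produce arbitrary stirring. Reconnection at prescribed times is proved in Section \ref{sec:rec}, and the density of magnetic histories in Section \ref{sec:hist}.

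\section{The strained equations and their stability}\label{sec:stab}
Throughout the paper $k\ge3$ is an integer. A function on $\R^2\times[0,T]$ is called \emph{regular} if it is smooth in space, is supported in a compact set independent of time, and is Lipschitz in time together with all its space derivatives. Convergence in $C_c^\infty$ means uniform convergence of all derivatives, with supports in a fixed compact set. The norm of $H^k_{ul}$ is the supremum of the $H^k$ norms over unit disks. For any pair $\sigma=(\sigma_+,\sigma_-)$ we write $F=\frac12(\sigma_++\sigma_-)$ and $\omega=\frac12(\sigma_+-\sigma_-)$.

Let $\GG=(\mathbb I-\Delta)^{-1}$. For $A\in SL_2(\R)$ we set
\[
\PP_Af=\big(\Delta^{-1}(f\circ A^{-1})\big)\circ A,\qquad \GG_Af=\big(\GG(f\circ A^{-1})\big)\circ A .
\]
We consider the strained equations
\begin{equation}\label{gen}
\pa_t\sigma_\pm+\big(\na^\perp h+\V_\pm(\sigma)\big)\cdot\na\sigma_\pm=0,\qquad
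\V_\pm(\sigma)=\na^\perp\big(\alpha\,\PP_A\omega\pm\beta\kappa\,\GG_AF\big).
\end{equation}
The coefficients $A(t)$, $\alpha(t)$, $\beta(t)$ and $h(\cdot,t)$ are piecewise continuous in time, with one-sided limits, and $\na h$ is bounded together with all its space derivatives. The system \eqref{active} is the case $A=I$, $\alpha=\beta=1$, $h=0$. The left-hand side of \eqref{gen}, evaluated on a pair which need not be a solution, is called its \emph{residual}.

Data in $C_c^\infty$ give unique regular solutions of \eqref{gen} on any interval $[0,T]$. Indeed, the $L^p$ norms of $\sigma_\pm$ are conserved, and $\na\V_\pm$ obeys the usual logarithmic bound, so the argument of \cite[Section 2]{ch} applies. Higher derivatives propagate as for the Euler equations. The same is true if $h$ is different for the two scalars.

For a unit vector $\nu$ and $M\ge1$, let $A_{\nu,M}=M\,\nu\otimes\nu+M^{-1}\nu^\perp\otimes\nu^\perp$. We define
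\[
\calR_\nu f(s)=\int_\R f(s\nu+r\nu^\perp)\,dr,\qquad
\PP_\nu f(y)=\frac1{2\pi}\int_\R\log|\nu\cdot y-s|\,\calR_\nu f(s)\,ds .
\]
Then $\na\PP_\nu f(y)=\frac12(\calH\calR_\nu f)(\nu\cdot y)\,\nu$, where $\calH$ is the Hilbert transform.

\begin{lemma}\label{lem:ker}
Let $f\in C_c^\infty(\R^2)$.
\begin{enumerate}
\item[(i)] If $f$ is supported in a union of $n$ disks of radius $\rho$, then for all $m\ge0$ and all $A\in SL_2(\R)$,
\[
\|\na\PP_Af\|_{H^m_{ul}}+\|\na\GG_Af\|_{H^m_{ul}}\le C_m\sqrt{n\rho}\,\|f\|_{H^m}.
\]
\item[(ii)] If $A=A_{\nu,M}$ and $M\to\infty$, then $\na\PP_Af\to\na\PP_\nu f$ and $2M\GG_Af\to\calR_\nu f(\nu\cdot y)$ in $C^\infty_{loc}$. The convergence is uniform for $f$ in bounded subsets of $C_c^\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operators commute with derivatives, and do not change when $A$ is multiplied on the left by a rotation. After a rotation of coordinates we may therefore take $A=\diag(M,M^{-1})$ with $M\ge1$. Then $\PP_A$ inverts $M^{-2}\pa_1^2+M^2\pa_2^2$, and $\GG_A$ inverts $\mathbb I-M^{-2}\pa_1^2-M^2\pa_2^2$. We take the Fourier transform in $y_1$ and put $\lambda=\sqrt{M^2+\xi^2}$. Solving the ODEs in $y_2$ gives
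\begin{align*}
\widehat{\na\PP_Af}(\xi,y_2)&=\frac12\int_\R\Big(-i\,\mathrm{sgn}\,\xi,\ \frac{\mathrm{sgn}(y_2-z)}{M^2}\Big)e^{-|\xi||y_2-z|/M^2}\hat f(\xi,z)\,dz,\\
\widehat{\GG_Af}(\xi,y_2)&=\frac1{2\lambda}\int_\R e^{-\lambda|y_2-z|/M^2}\hat f(\xi,z)\,dz .
\end{align*}
The kernels representing $\na\PP_A$ and $\na\GG_A$ are bounded by $1$. Hence, on every horizontal line, the $L^2$ norms of $\na\PP_Af$ and $\na\GG_Af$ are at most
\[
\int_\R\|f(\cdot,z)\|_{L^2}\,dz\le\sqrt{2n\rho}\,\|f\|_{L^2}.
\]
This proves (i). Part (ii) follows from the same formulas, applied to $f$ and its derivatives, and from
\[
\big|e^{-|\xi||z|/M^2}-1\big|+\Big|\frac M\lambda e^{-\lambda|z|/M^2}-1\Big|\le \frac{C(1+|\xi|)(1+|z|)}{M}.\qedhere
\]
\end{proof}

The first stability estimate is uniform in $A$ and in the positions of the supports.

\begin{lemma}\label{lem:stab1}
Assume that $|\alpha|,|\beta|,\|\na h\|_{C^k}\le K$ on $[0,T]$. Let $\tsig$ be a regular pair with $\|\tsig(t)\|_{H^{k+1}}\le K$, supported in a fixed union of at most $K$ disks of radius $K$. Let $r$ be its residual in \eqref{gen}, and let
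\[
\eta=\sup_{t\le T}\Big\|\int_0^tr(s)\,ds\Big\|_{H^{k+1}} .
\]
There are $\eta_0,C>0$, depending only on $k,K,T$, such that if $\eta\le\eta_0$, then the solution $\sigma$ with data $\tsig(0)$ obeys $\sup_{t\le T}\|\sigma-\tsig\|_{H^k}\le C\eta$.
\end{lemma}
\begin{proof}
We use the standard product and commutator estimates
\begin{equation}\label{comm}
\|vg\|_{H^k}+\sum_{|\gamma|\le k}\|[\pa^\gamma,v\cdot\na]g\|_{L^2}\le C\|v\|_{H^k_{ul}}\|g\|_{H^k}.
\end{equation}
Let $q=\int_0^tr\,ds$ and $\bar\sigma=\tsig-q$, and assume $\eta\le1$. The residual of $\bar\sigma$ is
\[
\bar r_\pm=-\V_\pm(q)\cdot\na\tsig_\pm-\big(\na^\perp h+\V_\pm(\bar\sigma)\big)\cdot\na q_\pm ,
\]
and $\|\bar r\|_{H^k}\le C\eta$ by Lemma \ref{lem:ker}(i). The difference $d=\sigma-\bar\sigma$ vanishes initially and solves
\[
\pa_td_\pm+\big(\na^\perp h+\V_\pm(\sigma)\big)\cdot\na d_\pm=-\V_\pm(d)\cdot\na\bar\sigma_\pm-\bar r_\pm .
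\]
As long as $\|d\|_{H^k}\le1$, Lemma \ref{lem:ker}(i) shows that $\sigma$ is supported in disks with the original centers and with a radius $\rho(t)$ obeying $\rho'\le C(1+\sqrt\rho)$. So $\rho$ is bounded in terms of $k,K,T$. Lemma \ref{lem:ker}(i) and \eqref{comm} then give $\frac d{dt}\|d\|_{H^k}\le C\|d\|_{H^k}+C\eta$. For small $\eta$, Gr\"onwall's inequality closes the bootstrap.
\end{proof}

The second estimate concerns the original equations and allows large supports. We write $\|\cdot\|_X=\|\cdot\|_{H^k}+\|\cdot\|_{L^{4/3}}$. The pairing of an $L^p$ norm, $p<2$, with the scale invariant norm $\|\na\sigma\|_{L^2}$ is taken from \cite[Section 6]{ch}.

\begin{lemma}\label{lem:stab2}
Let $\tsig$ be a regular pair with residual $r$ in \eqref{active}, such that $\|\na\tsig\|_{H^k}+\|\na\V_\pm(\tsig)\|_{C^{k-1}}\le K$ on $[0,T]$. Let $\sigma$ be a regular solution of \eqref{active}, and let $\eta=\|\sigma(0)-\tsig(0)\|_X+\int_0^T\|r\|_Xdt$. There are $\eta_0,C>0$, depending only on $k,K,T$, such that $\eta\le\eta_0$ implies $\sup_{t\le T}\|\sigma-\tsig\|_X\le C\eta$.
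\end{lemma}
\begin{proof}
The difference $d=\sigma-\tsig$ solves
\[
\pa_td_\pm+\big(\V_\pm(\tsig)+\V_\pm(d)\big)\cdot\na d_\pm=-\V_\pm(d)\cdot\na\tsig_\pm-r_\pm .
\]
The kernels of $\V_\pm$ are bounded by $C|x|^{-1}$. The Hardy--Littlewood--Sobolev inequality and Plancherel's theorem give $\|\V_\pm(d)\|_{L^4}+\|\na\V_\pm(d)\|_{H^k}\le C\|d\|_X$. Consequently $\|\V_\pm(d)\|_{H^k_{ul}}\le C\|d\|_X$ and
\[
\|\V_\pm(d)\cdot\na\tsig_\pm\|_{L^{4/3}}\le C\|d\|_X\|\na\tsig\|_{L^2}.
\]
With \eqref{comm} we obtain $\frac d{dt}\|d\|_X\le C(1+\|d\|_X)\|d\|_X+C\|r\|_X$, and the lemma follows.
\end{proof}

\section{Deformation by point vortices}\label{sec:vort}
Point vortices $z_i$ with circulations $\gamma_i$ move according to
\[
\dot z_i=\sum_{j\ne i}\gamma_j\calK(z_i-z_j),\qquad \calK(z)=\frac{z^\perp}{2\pi|z|^2},
\]
and generate the velocity $u=\sum_j\gamma_j\calK(\cdot-z_j)$. An \emph{even vortex motion} is a solution on $[0,T]$, without collisions, whose vortices come in pairs $z,-z$ of equal circulation. The empty configuration is allowed. The origin is a stagnation point of such a motion, and we define the \emph{deformation} $A(t)\in SL_2(\R)$ by
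\begin{equation}\label{defA}
\dot A=\na u(0,t)A,\qquad A(0)=I .
\end{equation}
The same definition applies to smooth Euler solutions with $\omega(-x,t)=\omega(x,t)$.

\subsection{A classical example}\label{sec:example}
We place vortices of circulation $1$ at $\pm(x,y)$ and of circulation $-1$ at $\pm(x,-y)$, with $x,y>0$. Denoting time by $s$, we have
\[
\frac{dx}{ds}=\frac{x^2}{4\pi y(x^2+y^2)},\qquad \frac{dy}{ds}=-\frac{y^2}{4\pi x(x^2+y^2)} .
\]
The quantity $x^{-2}+y^{-2}$ is conserved, and we set it equal to $1$. Then $x^2+y^2=x^2y^2$ and $dx/ds=(4\pi y^3)^{-1}$. As $s\to+\infty$, we have $y\to1$ and $x\sim s/(4\pi)$. As $s\to-\infty$, we have $x\to1$ and $y\sim|s|/(4\pi)$. Thus two pairs arrive along the vertical axis, exchange partners, and leave along the horizontal axis. At the origin,
\[
\na u(0,s)=\frac{4xy}{\pi(x^2+y^2)^2}\diag(1,-1),\qquad
\int_\R\frac{4xy\,ds}{\pi(x^2+y^2)^2}=\int_1^\infty\frac{16\,dx}{x^3}=8 .
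\]
The total deformation is therefore $Q_0=\diag(e^8,e^{-8})$. Rotating the configuration by $\theta$ gives the conjugate matrix $Q_\theta$.

Every element of $SL_2(\R)$ is a finite product of matrices $Q_\theta$. Indeed, these products form a group, since $Q_{\theta+\pi/2}=Q_\theta^{-1}$. Its normalizer contains the rotations and the matrices $Q_0Q_\theta$, whose norms fill $[1,e^{16}]$. By the singular value decomposition the normalizer contains a neighborhood of $I$, so the group is normal. It is not contained in $\{\pm I\}$, and hence it is all of $SL_2(\R)$.

\subsection{Prescribed deformations}
A small and fast copy of the example can be inserted in any even vortex motion.

\begin{lemma}\label{lem:insert}
Let $A$ be the deformation of an even vortex motion and let $\tau\in(0,T)$. For all but finitely many $\theta\in[0,2\pi)$, there are even vortex motions whose deformations converge, locally uniformly on $[0,T]\setminus\{\tau\}$, to $A(t)$ for $t<\tau$ and to $A(t)A(\tau)^{-1}Q_\theta A(\tau)$ for $t>\tau$.
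\end{lemma}
\begin{proof}
We call the given vortices old. We exclude the angles for which an old vortex lies, at time $\tau$, on one of the coordinate axes rotated by $\theta$. We then rotate so that $\theta=0$. At time $\tau$ we add four new vortices, at $a$ times the positions of the example at $s=0$, where $a>0$ is small. We solve the full system forward and backward from $\tau$. It remains even by uniqueness. We discuss $t>\tau$; for $t<\tau$ the two axes exchange roles.

Let $s=(t-\tau)/a^2$ and fix a large $s_0$. In the variables $(z/a,s)$ the old vortices contribute $O(a)$ to the velocities of the new ones. So, for $0\le s\le s_0$, the rescaled new vortices converge to the example as $a\to0$. During this time they contribute $O(a)$ to the velocities of the old vortices, because their total circulation is zero.

For $s\ge s_0$, let $p$ and $q$ be the positive and the negative new vortex on the right, and put $m=(p+q)/2$ and $d=(p-q)/a$. We make the bootstrap assumption that
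\begin{equation}\label{boot}
|d-2e_2|\le c,\qquad \Big|m-\frac{as}{4\pi}e_1\Big|\le c\,as,
\end{equation}
and that the old vortices are within $c$ of their unperturbed positions. Here $c>0$ is small and depends only on the old motion. Then $m$ stays in a thin cone about the horizontal axis, and leaves any fixed disk by the time $t=\tau+O(a)$. By the choice of $\theta$, the segment $[p,q]$ stays at distance at least $c'(1+|m|)$ from the old vortices, with $c'>0$. On this segment the pair $-p,-q$ induces a velocity $O(a|m|^{-2})$, with gradient $O(a|m|^{-3})$. The vortices $p$ and $q$ give each other the same velocity $-\calK(p-q)$. Therefore
\[
|\pa_sd|\le C\Big(\frac1{s^3}+\frac{a^2}{(1+as)^2}\Big),\qquad
\big|a^{-1}\pa_sm+\calK(d)\big|\le C\Big(\frac1{s^2}+a\Big),
\]
with $C$ independent of $s_0$ and $a$. The first bound integrates to $C(s_0^{-2}+a)$, and $-\calK(2e_2)=e_1/(4\pi)$. The two new pairs perturb the equations of the old vortices by $O(a)$. Taking $s_0$ large and then $a$ small, we recover all the bootstrap assumptions with $c/2$ in place of $c$. Hence they hold up to time $T$, there are no collisions, and the old vortices converge uniformly to their unperturbed trajectories as $a\to0$.

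It follows that the contribution of the old vortices to $\na u(0,t)$ converges uniformly to its unperturbed value. The contribution of the new vortices to $a^2\na u(0,\tau+a^2s)$ converges to that of the example for $|s|\le s_0$, and is $O(|s|^{-3})$ for $|s|\ge s_0$. We conclude by letting $a\to0$ and then $s_0\to\infty$ in \eqref{defA}.
\end{proof}

\begin{prop}\label{prop:def}
Let $0<t_1<\dots<t_N<T$, and let $A_*:[0,T]\to SL_2(\R)$ be a step function equal to $I$ near $0,t_1,\dots,t_N$. There is a sequence of regular, even solutions of the Euler equations, each with vorticity vanishing near the origin, whose deformations converge to $A_*$ in measure and at each $t_j$.
\end{prop}
\begin{proof}
We write each jump $A_*(\tau+)A_*(\tau-)^{-1}$ as a product of matrices $Q_\theta$, and spread the factors over distinct nearby times. This changes $A_*$ on a set of arbitrarily small measure, away from the $t_j$. Starting from the empty configuration, we apply Lemma \ref{lem:insert} at the successive jumps, changing the angles slightly if necessary. This proves the assertion for even vortex motions.

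To pass to smooth solutions we use the following theorem of Marchioro and Pulvirenti \cite{mp}. Suppose that the point vortices $z_i(t)$ do not collide on $[0,T]$. Suppose that the initial vorticity is a sum of pieces, where the $i$-th piece has one sign, has integral $\gamma_i$, is bounded by $C\ell^{-2}$, and is supported within $\ell$ of $z_i(0)$. Then for every $\delta>0$ and all small $\ell$, the $i$-th piece stays supported within $\delta$ of $z_i(t)$ for all $t\le T$.

We take the pieces $\gamma_i\ell^{-2}\zeta((x-z_i(0))/\ell)$, where $\zeta\ge0$ is a smooth radial function of integral one supported in the unit disk. The resulting solutions are even and vanish near the origin. As $\ell\to0$, their gradients $\na u(0,t)$ converge uniformly to that of the point vortices.
\end{proof}

\section{Stirring from a distance}\label{sec:stir}
We call
\begin{equation}\label{stir}
\pa_t\sigma_\pm+\{h\pm\beta\phi,\sigma_\pm\}=0,\qquad\phi=\kappa\GG F,
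\end{equation}
the stirred equations. The stream function of the fluid has been replaced by an arbitrary $h(x,t)$, and $\beta(t)$ is an arbitrary step function with values in $[0,1]$. The next proposition says that the original equations can imitate them.

\begin{prop}\label{prop:stir}
Let $\sigma$ be a regular solution of \eqref{stir} on $[0,T]$. Let $0<t_1<\dots<t_N<T$ and $\eps>0$. There are a regular solution $(F^\sharp,\omega^\sharp)$ of \eqref{sys} with $F^\sharp(0)=F(0)$, and a continuous path $A(t)$ in $SL_2(\R)$, such that
\[
\sup_{t\le T}\|F^\sharp(t)\circ A(t)-F(t)\|_{H^k}<\eps .
\]
Moreover, $|A(t)-I|<\eps$ holds at $t_1,\dots,t_N$, and at all times outside a set of measure at most $\eps+\int_0^T(1-\beta)\,dt$.
\end{prop}
\begin{proof}
We make successive approximations. Each leaves $F(0)$ unchanged, and each error is made small before the next approximation is chosen.

\medskip\noindent\textbf{Step 1. Reduction to shears.}
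We cut off $h-\beta\psi$ outside a disk containing the support of $\sigma$, extend it periodically, and truncate its Fourier series. On that disk it is thereby approximated in $C^{k+2}$, uniformly in time, by
\[
h_1=\sum_{l=1}^Jc_l(t)\cos(\xi_l\cdot y+\theta_l),
\]
where the $c_l$ are step functions. The norm $\|\na h_1\|_{C^k(\R^2)}$ is bounded independently of the accuracy. Let $\beta_1=(1-\eps_1)\beta$ with $\eps_1>0$ small. Then $\sigma$ has a small residual in
\[
\pa_t\sigma_\pm+\{h_1+\beta_1(\psi\pm\phi),\sigma_\pm\}=0 .
\]
By Lemma \ref{lem:stab1}, we may replace $\sigma$ by the solution of this system with the same data.

Next we divide $[0,T]$ into cells of length at most $\mu$, on which $\beta_1$ and the $c_l$ are constant. On a fraction $\beta_1$ of each cell we use the original equations \eqref{active}, and we call these times \emph{free}. We divide the rest of the cell into $J$ equal intervals. On the $l$-th of them both scalars are transported by the stream function $J(1-\beta_1)^{-1}c_l\cos(\xi_l\cdot y+\theta_l)$ alone. The cells whose closures contain one of $0,t_1,\dots,t_N$ are made entirely free.

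The residual of $\sigma$ in this switched system is a sum of $J+1$ terms. Each is a Lipschitz function of time with values in $H^{k+1}$, multiplied by a bounded scalar function whose mean vanishes on all but at most $2N+1$ cells. The time primitive of the residual is therefore $O(\mu)$, and Lemma \ref{lem:stab1} applies with $K$ independent of $\mu$.

We may thus assume that $\sigma$ solves \eqref{active} outside disjoint intervals $I_1,\dots,I_n$, and that on $I_i$ it is transported by a steady stream function of $\nu_i\cdot y$, with $|\nu_i|=1$. These intervals stay away from $0,t_1,\dots,t_N$. Their total length is at most $\eps_1T+\int_0^T(1-\beta)\,dt$.

\medskip\noindent\textbf{Step 2. Shears in general position.}
On $I_i$ the motion is along the lines $\nu_i\cdot y=\text{const}$, so $\calR_{\nu_i}\omega$ does not depend on time. We can therefore write the evolution on $I_i$ as
\begin{equation}\label{shear}
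\pa_t\sigma_\pm+\{\PP_{\nu_i}\omega+g_i(\nu_i\cdot y),\sigma_\pm\}=0
\end{equation}
with $g_i$ smooth and independent of time. For any data in $C_c^\infty$, equation \eqref{shear} is solved in both directions of time by transport with the steady velocity $(\frac12\calH\calR_{\nu_i}\omega+g_i')(\nu_i\cdot y)\,\nu_i^\perp$. Its solution depends continuously, in $C_c^\infty$, on the data, on $\nu_i$, and on $g_i'\in C^\infty_{loc}$. The free evolution is also continuous in $C_c^\infty$, by Lemma \ref{lem:stab2} and the boundedness of the velocities.

Now $\calH(C_c^\infty(\R))$ is dense in $C^\infty_{loc}(\R)$, because $\calH$ is an isomorphism of every $H^m(\R)$. After a small change of the $\nu_i$ and $g_i$, we may thus assume that no two of the $\nu_i$ are parallel, and that $g_i'=\frac12\calH f_i$ with $f_i\in C_c^\infty(\R)$.

\medskip\noindent\textbf{Step 3. Distant vortices produce the shears.}
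For each $i$ we choose a function $\omega^i\in C_c^\infty(\R^2)$ with $\calR_{\nu_i}\omega^i=f_i$, and assign it to one time in $I_i$. We extend it to $[0,T]$ by solving $\pa_t\omega^i+\{\psi^i,\omega^i\}=0$ forward and backward, with
\[
\psi^i=\begin{cases}
\Delta^{-1}\omega^i&\text{at free times},\\
\PP_{\nu_l}\omega^i&\text{on }I_l,\ l\ne i,\\
\PP_{\nu_i}(\omega^i+\omega)&\text{on }I_i .
\end{cases}
\]
Each stage is an Euler flow or a steady shear, so $\omega^i$ is regular. Also, $\calR_{\nu_i}\omega^i=f_i$ throughout $I_i$.

Let $p_0=0$ and $p_i=\lambda_i\nu_i^\perp$. We choose the numbers $\lambda_i$ so that, for every $l$,
\begin{equation}\label{generic}
\nu_l\cdot(p_i-p_j)\ne0\quad\text{whenever }i\ne j\text{ and }\{i,j\}\ne\{0,l\}.
\end{equation}
This is possible because each condition excludes only a hyperplane of $(\lambda_1,\dots,\lambda_n)$. For large $D$ and $M$, we set
\[
\tsig_\pm(y,t)=\sigma_\pm(y,t)\pm\sum_{i=1}^n\omega^i(y-Dp_i,t),\qquad
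A_*(t)=\begin{cases}I&\text{at free times},\\ A_{\nu_l,M}&\text{on }I_l.\end{cases}
\]
The canonical momentum of $\tsig$ is that of $\sigma$. We compute the residual of $\tsig$ in \eqref{gen} with $h=0$, $\alpha=\beta=1$ and $A=A_*$.

At free times the residual consists of the interactions between the $n+1$ pieces, and it is $O(D^{-1})$ in $H^{k+1}$. On $I_l$ we let $M\to\infty$ with $D$ fixed. By Lemma \ref{lem:ker}(ii), $\na\GG_{A_*}$ disappears and $\na\PP_{A_*}$ becomes $\na\PP_{\nu_l}$. Since $\nu_l\cdot p_l=0$, the $l$-th piece acts on $\sigma$ by the stream function $g_l(\nu_l\cdot y)$, up to a constant, and $\sigma$ acts on the $l$-th piece by $\PP_{\nu_l}\omega$. These terms and the self-interactions are exactly those in the equations for $\sigma$ and the $\omega^i$. All other interactions are $O(D^{-1})$ by \eqref{generic}, because the Hilbert transform of a function in $C_c^\infty$ is $O(|s|^{-1})$ with all its derivatives.

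Taking $D$ large and then $M$ large thus makes the residual as small as we wish in $H^{k+1}$. The pair $\tsig$ satisfies the hypotheses of Lemma \ref{lem:stab1} with $K$ independent of $D$ and $M$.

\medskip\noindent\textbf{Step 4. A large Euler flow produces the strain.}
We replace $A_*$ by the deformations given by Proposition \ref{prop:def}. Along that sequence the change of the residual is bounded in $H^{k+1}$, by Lemma \ref{lem:ker}(i), and tends to zero in measure. Hence it tends to zero in $L^1(0,T;H^{k+1})$. We fix an Euler solution $\bar\omega$ far enough in the sequence, with velocity $\bar u$ and deformation $A$. The path $A$ has the required properties. By Lemma \ref{lem:stab1}, the solution $\sigma^A$ of \eqref{gen} with $h=0$, $\alpha=\beta=1$ and data $\tsig(0)$ is close to $\tsig$ in $C([0,T];H^k)$.

Let $\hat\sigma(x,t)=\sigma^A(A(t)^{-1}x,t)$. From now on $\V_\pm$ denotes the velocity law of the original equations. The bracket is invariant under $SL_2(\R)$, so
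\[
\pa_t\hat\sigma_\pm+\big(\na\bar u(0,t)x+\V_\pm(\hat\sigma)\big)\cdot\na\hat\sigma_\pm=0 .
\]
For large $L$, the pair $\sigma^L_\pm=\hat\sigma_\pm\pm\bar\omega(x/L,t)$ therefore has the following residual in \eqref{active}:
\[
\big(L\bar u(x/L,t)-\na\bar u(0,t)x\big)\cdot\na\hat\sigma_\pm\ \pm\ L^{-1}\V_\pm(\hat\sigma)\cdot(\na\bar\omega)(x/L,t).
\]
The first term has fixed support and is $O(L^{-1})$ with all its derivatives. The second is supported where $|x|$ is comparable to $L$, and is $O(L^{-2})$ there with all its derivatives. So the residual is $O(L^{-1/2})$ in $X$. The norms $\|\na\sigma^L\|_{H^k}$ and $\|\na\V_\pm(\sigma^L)\|_{C^{k-1}}$ are bounded for $L\ge1$. By Lemma \ref{lem:stab2}, the solution $\sigma^\sharp$ of \eqref{active} with data $\sigma^L(0)$ is within $O(L^{-1/2})$ of $\sigma^L$ in $C([0,T];H^k)$. The canonical momentum of $\sigma^L$ is $F^A\circ A^{-1}$, and taking $L$ large completes the proof.
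\end{proof}

\section{Reconnection at prescribed times}\label{sec:rec}
\subsection{The kinematic equations}
When the vorticity is much larger than $F$, the stirred equations reduce to
\begin{equation}\label{kin}
\pa_sw+\{h,w\}=0,\qquad \pa_sF+\{h,F\}+\beta\kappa\{\GG F,w\}=0,
\end{equation}
where $w$ is a rescaled vorticity and $s$ is a rescaled time. We use two kinds of solutions, which we regard as moves on pairs $(F,w)$ of functions in $C_c^\infty(\R^2)$.

A \emph{transport move} sends $(F,w)$ to $(F\circ\Phi^{-1},w\circ\Phi^{-1})$, where $\Phi$ is joined to the identity by a smooth path of area-preserving diffeomorphisms. It solves \eqref{kin} with $\beta=0$, where $h$ is the stream function of the path, cut off away from the supports.

An \emph{induction move} keeps $w$ fixed and solves $\pa_sF+\kappa\{\GG F,w\}=0$ for a positive time. The operator $F\mapsto\{\GG F,w\}$ is bounded on every $H^m$, and its values are supported in $\supp w$. For fixed $w$, both moves are therefore continuous in $F\in C_c^\infty$.

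In the rest of the paper $\calR F(y_1)=\int F(y_1,y_2)\,dy_2$.

\begin{lemma}\label{lem:radon}
Let $m\in C^\infty(\R)$ be positive and constant outside a compact set. For any $F,w\in C_c^\infty(\R^2)$, there are finite compositions of moves which take $(F,w)$ to pairs $(F_M,w)$ such that, in $C_c^\infty$ as $M\to\infty$,
\begin{equation}\label{radon}
F_M\to F-\kappa\,(m\,\calR F)'(y_1)\,\pa_2w .
\end{equation}
\end{lemma}
\begin{proof}
We first take $m=1$. We transport by $A=\diag(M,M^{-1})$, make an induction move of duration $2M$, and transport back. This amounts to solving
\[
\pa_sF+\kappa\{\Gamma F,w\}=0,\qquad\Gamma=2M\GG_A,\qquad 0\le s\le1 .
\]
Let $\bar F(s)=F(0)-s\kappa(\calR F(0))'\pa_2w$. Since $\calR\pa_2w=0$, we have $\calR\bar F(s)=\calR F(0)$, and so $\pa_s\bar F+\kappa\{\calR\bar F,w\}=0$. The difference $d=F-\bar F$ vanishes initially and solves
\begin{equation}\label{deq}
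\pa_sd+\kappa\{\varphi,w\}=r,\qquad\varphi=\Gamma d,\qquad r=\kappa\{\calR\bar F-\Gamma\bar F,w\}.
\end{equation}
Both $d$ and $r$ are supported in a fixed disk $\Omega\supset\supp w$. By Lemma \ref{lem:ker}(ii), $r\to0$ in $C_c^\infty$, uniformly in $s$.

The operator $\Gamma$ is self-adjoint and commutes with derivatives. Its quadratic form satisfies
\[
\calE(d):=\int d\,\Gamma d\,dy\ \ge\ \frac1{2M}\int\big(\varphi^2+M^2(\pa_2\varphi)^2\big)dy
\ \ge\ \int|\varphi\,\pa_2\varphi|\,dy\ \ge\ \sup_{y_2}\int\varphi^2dy_1 .
\]
Thus $\calE_l=\sum_{|\gamma|\le l}\calE(\pa^\gamma d)$ controls $\|\varphi\|^2_{H^l(\Omega)}$ uniformly in $M$. From \eqref{deq},
\[
\frac12\frac d{ds}\calE(\pa^\gamma d)=\int_\Omega\pa^\gamma\varphi\,\pa^\gamma\big(r-\kappa\{\varphi,w\}\big)dy .
\]
The top order term $\int\pa^\gamma\varphi\,\{\pa^\gamma\varphi,w\}\,dy$ vanishes, and the other terms contain at most $|\gamma|$ derivatives of $\varphi$. Hence $\calE_l'\le C\calE_l+C\|r\|_{H^l}^2$, with $C$ independent of $M$. It follows that $\varphi\to0$ in $H^l(\Omega)$ for every $l$, uniformly in $s$. Then $d\to0$ in $C_c^\infty$ by \eqref{deq}.

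For general $m$, choose $f$ with $f'=1/m$ and let $\Phi(y)=(f(y_1),\,y_2/f'(y_1))$. This map preserves area. It is joined to the identity by the maps of the same form built from $(1-\theta)y_1+\theta f(y_1)$. Moreover,
\[
\calR(F\circ\Phi^{-1})(f(y_1))=m(y_1)\,\calR F(y_1).
\]
Since $\Phi$ preserves brackets, conjugating the case $m=1$ by $\Phi$ gives \eqref{radon}.
\end{proof}

We call the limit in \eqref{radon} an \emph{ideal move}. It is continuous in $F\in C_c^\infty$, and it changes neither $w$ nor $\calR F$. Suppose that $\calR F$ has no zero on a compact interval $J$. Then an ideal move can be chosen to be
\begin{equation}\label{addb}
F\mapsto F+b(y_1)\,\pa_2w,\qquad\text{with $b$ smooth and arbitrarily prescribed on $J$.}
\end{equation}
Indeed, on $J$ we take $m=(c-\kappa\int b\,dy_1)/\calR F$, where the constant $c$ has large modulus and the sign of $\calR F$. We then extend $m$ as a positive function.

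\begin{lemma}\label{lem:moves}
Let $F_0,\dots,F_N\in C_c^\infty(\R^2)$ with $\calR F_0\not\equiv0$, and let $\eps>0$. There are $w\in C_c^\infty(\R^2)$ and a finite sequence of transport and induction moves, starting from $(F_0,w)$, along which $F$ comes successively within $\eps$ of $F_1,\dots,F_N$ in $H^k$.
\end{lemma}
\begin{proof}
We may also use ideal moves. By Lemma \ref{lem:radon} and continuity, they can be replaced afterwards, one at a time and starting from the first, with arbitrarily small errors.

\medskip\noindent\textbf{Step 1. Choice of $w$.}
Let all the $F_j$ be supported in $\{|y|<\rho\}$. We put them side by side, setting
\[
F_j^\flat(y)=F_j(y_1-3j\rho,y_2),\qquad P=\sum_{j=0}^NF_j^\flat,\qquad J=[-\rho,(3N+1)\rho].
\]
There are smooth cutoffs $\chi_j(y_1)$ with $F_j^\flat=\chi_jP$.

Let $n\ge\rho$ be a large parameter. We call a function \emph{dilute} if it has the form $n^{-1}Z(y_1,y_2/n)$, with $Z\in C_c^\infty(\R^2)$ independent of $n$. A dilute function is $O(n^{-1/2})$ in $H^k$, but its image under $\calR$ does not depend on $n$.

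Let $\zeta\in C_c^\infty(\R)$ be positive on $(0,1)$ and zero elsewhere, with integral one. Let $I$ be a compact interval on which $\calR F_0$ has no zero, and let $a\ge0$ be a smooth nonzero function supported in $I$. We define compactly supported functions $w_1$ and $W$ by
\[
\pa_2w_1=P-\calR P(y_1)\,\frac1n\zeta\Big(\frac{y_2}n\Big),\qquad
\pa_2W=\Lambda\,a(y_1)\big(\zeta(y_2-2)-\zeta(y_2-4)\big),
\]
where $\Lambda$ will be chosen independently of $n$. This is possible because both right-hand sides have zero integral on vertical lines. Note that $w_1$ is supported in $J\times[-n,n]$. We take
\[
w=w_1+W(y_1,y_2/n).
\]

\noindent\textbf{Step 2. Making $\calR F$ positive on $J$.}
We apply \eqref{addb} on $I$, with a function $b=b_0$ which equals $1$ on $I$ and does not depend on $n$. This gives
\[
F=F_0+b_0\,\pa_2w_1+n^{-1}(\pa_2W)(y_1,y_2/n).
\]
Next we transport by the shear $y\mapsto(y_1+g(y_2/n),y_2)$. We choose the smooth function $g$ so that $g=0$ on $(-\infty,1]$, the image $g((2,3))$ contains the difference set $J-I$, and $g$ is constant on $[4,5]$ with $(I+g(4))\cap J=\emptyset$. This shear moves neither $F_0$ nor $w_1$. After it we have
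\[
\calR F(y_1)=\calR F_0(y_1)+\Lambda\int_2^3a(y_1-g(z))\,\zeta(z-2)\,dz,\qquad y_1\in J .
\]
The integral is positive on $J$. We fix $\Lambda$ so large that $\calR F>0$ on $J$.

\medskip\noindent\textbf{Step 3. Reaching the targets.}
At this point, up to dilute functions,
\[
F=(\chi_0+b_0)P,\qquad\pa_2w=P .
\]
We apply \eqref{addb} on $J$ with $b=\chi_1-\chi_0-b_0$. Then $F=F_1^\flat$ up to a dilute function. A translation turns this into $F_1$ plus a dilute function, and we translate back. Since $\calR F$ and $w$ have not changed, we can continue with $b=\chi_2-\chi_1$, and so on. All the functions $b$ are independent of $n$. Taking $n$ large makes the $N$ errors smaller than $\eps$.
\end{proof}

\subsection{Reconnection for the full equations}
We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\kappa=\pm1$ and let $F_0\in C_c^\infty(\R^2)$ be nonzero. Let $0<t_1<\dots<t_N$, let $F_1,\dots,F_N\in H^k(\R^2)$, and let $\eps>0$. There exists $\omega_0\in C_c^\infty(\R^2)$ such that the global smooth solution of \eqref{sys} with data $(F_0,\omega_0)$ satisfies
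\begin{equation}\label{concl}
\|F(t_j)-F_j\|_{H^k}<\eps,\qquad j=1,\dots,N .
\end{equation}
\end{thm}
\begin{proof}
By density we may assume $F_j\in C_c^\infty$. The Fourier transform of $F_0$ is nonzero somewhere on a line through the origin. Since \eqref{sys} is invariant under rotations, we may assume that $\calR F_0\not\equiv0$. Lemma \ref{lem:moves} then gives a regular solution $(F,w)$ of \eqref{kin}, with $\beta\in\{0,1\}$ and $F(0)=F_0$, and times $0<s_1<\dots<s_N$ such that $\|F(s_j)-F_j\|_{H^k}<\eps/3$.

For $\delta>0$, the pair $\delta F\pm w$ has residual $\pm\delta^2\beta\kappa\{\GG F,F\}$ in \eqref{stir}. By Lemma \ref{lem:stab1}, the solution $\sigma^\delta$ of \eqref{stir} with the same data satisfies
\[
\sup_{s\le s_N}\|\delta^{-1}F^\delta(s)-F(s)\|_{H^k}\le C\delta .
\]
Let $T>t_N$. Let $s(t)$ be the piecewise linear function with $s(0)=0$ and $s(t_j)=s_j$ which is constant on $[t_N,T]$. Then $\delta^{-1}\sigma^\delta(s(t))$ solves \eqref{stir} with the coefficients
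\[
s'(t)\,h(\cdot,s(t))\qquad\text{and}\qquad\delta\,s'(t)\,\beta(s(t)).
\]
For small $\delta$ the second coefficient lies in $[0,1]$. The canonical momentum of this solution equals $F_0$ at $t=0$, and is within $2\eps/3$ of $F_j$ at $t=t_j$.

We fix such a $\delta$ and apply Proposition \ref{prop:stir} with a tolerance $\eps'$. As $\eps'\to0$ we have $A(t_j)\to I$, so $F^\sharp(t_j)$ converges in $H^k$ to $\delta^{-1}F^\delta(s_j)$. For small $\eps'$, the vorticity $\omega_0=\omega^\sharp(0)$ gives \eqref{concl}.
\end{proof}

The theorem has the following consequence for the magnetic lines.

\begin{cor}\label{cor:lines}
Let $F_0$ and the $t_j$ be as in Theorem \ref{thm:main}. Let $\phi_1,\dots,\phi_N$ be Schwartz functions and let $\eta>0$. Assume that $\pm\eta$ are regular values of each $\phi_j$, and that the critical points of $\phi_j$ in $\{|\phi_j|\ge\eta\}$ are nondegenerate and have distinct critical values. Then $\omega_0\in C_c^\infty(\R^2)$ can be chosen so that, for each $j$, there is a homeomorphism of the plane, arbitrarily close to the identity, which maps
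\[
\{|\phi_j|\ge\eta\}\quad\text{onto}\quad\{|\phi(t_j)|\ge\eta\}
\]
and carries the lines of $\na^\perp\phi_j$ in the first set onto the lines of $B(t_j)$ in the second.
\end{cor}
\begin{proof}
We apply Theorem \ref{thm:main} with $F_j=\kappa(\mathbb I-\Delta)\phi_j$, so that $g=\phi(t_j)$ is as close as we wish to $f=\phi_j$ in $C^3(\R^2)$. What remains is the usual stability argument for Morse functions.

Choose $\eta'\in(0,\eta)$ so that $f$ has no critical value $c$ with $\eta'\le|c|\le\eta$. In the compact set $E=\{|f|\ge\eta'\}$, the critical points of $g$ correspond to those of $f$ and are close to them. We can therefore find diffeomorphisms $\Theta$ of $\R^2$ and $\lambda$ of $\R$, close to the identity in $C^3$, such that $\tilde g=\lambda\circ g\circ\Theta$ has the same critical points and critical values in $E$ as $f$. We take $\lambda$ equal to the identity on $[-\eta,\eta]$.

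Let $f_s=f+s(\tilde g-f)$ for $0\le s\le1$. Let $\chi$ be a cutoff supported in $E$ and equal to $1$ on $\{|f|\ge(\eta+\eta')/2\}$. The vector field
\[
-\chi\,(\tilde g-f)\,\frac{\na f_s}{|\na f_s|^2}
\]
is small and Lipschitz, because $\tilde g-f$ and its gradient vanish at the critical points. Its flow fixes these points, and preserves the value of $f_s$ on a neighborhood of $\{|f_s|\ge\eta\}$. The time-one map, followed by $\Theta$, is the required homeomorphism.
\end{proof}

\begin{rem}
The same proof prescribes the level sets of $F$, which are the objects considered in \cite{ch}. The corollary gives no information on the lines in $\{|\phi|<\eta\}$. Even so, if $B(0)$ has only finitely many isolated zeros, we can choose $\phi_1$ with a larger number of nondegenerate critical points. Then no homeomorphism of the plane maps the lines of $B(0)$ onto those of $B(t_1)$.
\end{rem}

\begin{rem}
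By Lemma \ref{lem:stab2}, the inequalities \eqref{concl} hold for all data in $C_c^\infty$ which are close to $(F_0,\omega_0)$ in $X$. For $\zeta\in C_c^\infty(\R^2)$ we have $\|\lambda^2\zeta(\lambda\,\cdot)\|_X\to0$ as $\lambda\to0$. We may therefore also require $\int\omega_0\,dx=0$, so that the kinetic energy is finite. By the zero resistivity limit of \cite[Section 7]{ch}, \eqref{concl} also survives a sufficiently small resistivity.
\end{rem}

\section{Prescribed magnetic histories}\label{sec:hist}
Theorem \ref{thm:main} says nothing about the field between the times $t_j$. To hold a field in place, we use the fact that a stirring can cancel the magnetic drift wherever only one of the two scalars is present. We prepare such a state by separating $\sigma_+$ from $\sigma_-$, which is the reverse of the merger in \cite{ch}.

\begin{thm}\label{thm:history}
Let $\kappa=\pm1$ and let $F_0\in C_c^\infty(\R^2)$ be nonzero. Let $T,\eps>0$, and let $B_*\in L^2((0,T)\times\R^2)$ be divergence-free. There exists $\omega_0\in C_c^\infty(\R^2)$ such that the magnetic field of the solution of \eqref{sys} with data $(F_0,\omega_0)$ satisfies
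\[
\|B-B_*\|_{L^2((0,T)\times\R^2)}<\eps .
\]
\end{thm}
\begin{proof}
By density we may assume that $B_*$ is a step function of time, with values $B_j=\na^\perp\phi_j$ and $\phi_j\in C_c^\infty$. Subtracting a small and wide bump, we may also assume that $\int\phi_j\,dx=0$. Then $F_j=\kappa(\mathbb I-\Delta)\phi_j$ has integral zero.

It suffices to construct regular solutions of \eqref{stir}, indexed by a small $r>0$, such that
\begin{equation}\label{goal}
F(0)=F_0,\qquad\sup_t\|F(t)\|_{L^2}\le C,\qquad\int_0^T(1-\beta)\,dt\to0,\qquad B\to B_*\ \text{in }L^2((0,T)\times\R^2)
\end{equation}
as $r\to0$. Indeed, Proposition \ref{prop:stir} then gives solutions of \eqref{sys} whose fields are close to $B$ in $L^2(\R^2)$ outside a set of times of small measure. On that set we still have $\|B^\sharp\|_{L^2}\le\|F^\sharp\|_{L^2}\le C+1$.

Below, $\beta=1$ except during a fixed number of transport moves, each of which lasts a time $r$.

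\medskip\noindent\textbf{Step 1. Separation of the scalars.}
As before, we may assume $\calR F_0\not\equiv0$. By Lemma \ref{lem:ker}(ii), if $A=\diag(M,M^{-1})$ and $M$ is large, then $\na\GG_AF_0\neq0$ at some point lying above $\supp F_0$. After a first transport move we may thus assume that $B_0=\kappa\na^\perp\GG F_0$ takes a value $b\ne0$ at a point separated from $\supp F_0$ by a line. We fix a small square $S$ around this point, also separated from $\supp F_0$, such that $|B_0-b|\le|b|/10$ near $S$.

Let $\zeta\ge0$ be smooth, supported in the unit disk, with integral one. We choose the initial vorticity so that, after the first move, it equals
\[
\omega=2\Lambda\sum_{x_i\in S\cap20r\mathbb Z^2}\zeta\Big(\frac{x-x_i}r\Big).
\]
Here $\Lambda$ is independent of $r$, and so large that $\Lambda>50(\|F_j\|_{L^\infty}+1)$ and $\mu:=\Lambda|S|/400>\|F_j\|_{L^1}$ for all targets $F_j$. The norms of $\sigma_\pm$ in $L^1\cap L^\infty$ are conserved and bounded uniformly in $r$. This bounds $\|F\|_{L^2}$ and $\|B\|_{L^\infty}$.

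We solve \eqref{stir} with $h=0$ for a time $3r/|b|$. Particles move by $O(r)$, so
\[
\Big|\int(F(t)-F_0)\,g\,dx\Big|\le Cr\|\na g\|_{L^\infty}\qquad\text{for all }g\in C_c^\infty .
\]
Since $F$ is bounded and the kernel of $\na\GG$ is integrable, $B\to B_0$ uniformly during this time. For small $r$ we thus have $|B-b|\le|b|/5$ near $S$. The $i$-th bump of $\sigma_\pm$ therefore ends up inside the disk of radius $2r$ about $x_i\pm3rb/|b|$.

These disks are pairwise disjoint, and each meets the support of only one scalar. We call their contents \emph{grains}. A grain of $\sigma_\pm$ contributes $\pm\Lambda r^2$ to $\int F\,dx$, and the total for each sign tends to $\pm\mu$. We call the rest of the solution, which comes from $F_0$, the \emph{remainder}, and denote it by $\sigma^0$.

\medskip\noindent\textbf{Step 2. Arranging the grains.}
We write $F_j=\rho_j^+-\rho_j^-$, where $\rho_j^\pm$ are compactly supported, have integral $\mu$, and satisfy $0\le\rho_j^\pm\le\|F_j\|_{L^\infty}+1$. Then $\rho_j^++\rho_j^-<\Lambda/25$. So we can center the disks at distinct points of $5r\mathbb Z^2$, in a fixed bounded set, in such a way that the contributions of the two kinds of grains to $F$ converge weakly to $\pm\rho_j^\pm$. Their sum $F^g$ is bounded in $L^\infty$, has uniformly bounded support, and converges weakly to $F_j$. By compactness, $\phi^g=\kappa\GG F^g$ satisfies $\na^\perp\phi^g\to B_j$ in $L^2$.

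At the start of the $j$-th time interval (after Step 1, for the first one), we bring the grains to these positions. We also stretch the remainder until $\int F^0\,\GG F^0dx\le r$, which is possible by Lemma \ref{lem:ker}(ii), and translate it to a large distance $D$.

All this is done by one transport move. The remainder is separated from the grains by a line, so it can first be carried far away. The disks are then spread apart by dilating their centers, moved past one another to a dilate of the new configuration, and brought back together. Near each piece the stream function is a polynomial of degree at most two, and it is cut off between the pieces.

\medskip\noindent\textbf{Step 3. Holding the field.}
For the rest of the $j$-th interval we keep the grains fixed, and let the remainder solve
\[
\pa_t\sigma^0_\pm\pm\{\kappa\GG F^0+\phi^g,\sigma^0_\pm\}=0 .
\]
Its speed is bounded independently of $D$, so for large $D$ it stays far from the grains and separated from them by a line. The grains and the remainder together solve \eqref{stir} with $\beta=1$, provided we take $h=\mp\phi$ near the grains of $\sigma_\pm$ and $h=0$ near the remainder. Moreover,
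\[
\frac12\frac d{dt}\int F^0\,\GG F^0dx=\int\omega^0\{\phi^g,\GG F^0\}\,dx .
\]
The right-hand side tends to zero uniformly as $D\to\infty$, because $\na\phi^g$ decays at infinity. For large $D$ we obtain
\[
\|\na\GG F^0\|_{L^2}^2\le\int F^0\,\GG F^0dx\le2r
\]
for the rest of the interval.

Thus $B(t)\to B_*(t)$ in $L^2(\R^2)$, uniformly outside a set of times of measure $O(r)$. Since $\|B(t)\|_{L^2}$ is uniformly bounded, this proves \eqref{goal}.
\end{proof}

\end{document}
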